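\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ha}{\mathsf a}
\newcommand{\hb}{\mathsf b}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\hh}{\hat{\hat\delta}}

\title{Adapted bases and the refinement of Novikov homology\\ by an angle valued map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a continuous map $f:X\to\mathbb S^1$ on a compact ANR, Burghelea attaches configurations of points, of free modules and of Hilbert modules, which refine the Novikov--Betti numbers, the Novikov homology and the $L_2$-homology. We give short proofs of their topological properties, their stability and their Poincar\'e duality, all read off from one basis of the Novikov homology. Stability and duality are proved directly for every continuous map, and duality for every closed oriented topological manifold. There are two reservations. The continuity originally asserted for the Hilbert modules is false; we give a counterexample and a substitute. Generic multiplicity one is proved for finite complexes and Hilbert cube manifolds, but not for all ``good'' ANRs.
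\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\kappa$, an integer $r\ge0$, a compact ANR $X$ and a continuous map $f:X\to\mathbb S^1$ in the class $\xi\in H^1(X;\mathbb Z)$. Let $\tilde f:\tilde X\to\mathbb R$ be a lift to the infinite cyclic cover, and put $\Lambda=\kappa[t^{-1},t]$. In \cite{B2} Burghelea refines the Novikov--Betti number $\beta^N_r(X;\xi)$ to a configuration $\delta^f_r$ of points of
\[
\mathbb T=\mathbb R^2/(2\pi,2\pi)\mathbb Z\cong\mathbb C\setminus0,\qquad \langle a,b\rangle\mapsto z=e^{ia+(b-a)}.
\]
He refines the Novikov homology $H^N_r(X;\xi)$ to a configuration $\hat\delta^f_r$ of free $\Lambda$-modules and, for $\kappa=\mathbb C$, the $L_2$-homology to a configuration $\hh^f_r$ of Hilbert modules. This paper simplifies the proofs of his three main theorems.

A homology class of $\tilde X$ has two heights, which record how far down and how far up it can be pushed. We use a $\Lambda$-basis of $H^N_r(X;\xi)$ in which both heights are computed term by term, and call it \emph{adapted}. The argument consists of three observations.
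\begin{itemize}
\item Adapted bases exist, and $\delta^f_r$ is the list of the heights of the elements of any one of them.
\item A basis adapted to a map close to $f$ is adapted to $f$. This gives stability.
\item On a manifold, the dual of an adapted basis is adapted, with the two heights exchanged. This gives Poincar\'e duality.
\end{itemize}

The terms used below are defined in Sections \ref{S2} and \ref{S3}. We call $f$ \emph{generic} if the points $\langle a_i,b_i\rangle$ of $\delta^f_r$, listed with multiplicity, have the $a_i$ pairwise distinct modulo $2\pi$ and the $b_i$ pairwise distinct modulo $2\pi$.

\begin{theorem}[Topological results]\label{T1}\
\begin{enumerate}
\item $\delta^f_r$, $\hat\delta^f_r$ and $\hh^f_r$ have the same support. If $f$ is weakly tame and $\delta^f_r\langle a,b\rangle\ne0$, then $a$ and $b$ are homologically critical values of $\tilde f$.
\item
\begin{enumerate}
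\item $\sum_z\delta^f_r(z)=\beta^N_r(X;\xi)$.
\item $\hat\delta^f_r(z)$ is free of rank $\delta^f_r(z)$, and is a quotient of split submodules of $H^N_r(X;\xi)$. Every compatible splitting $\mathcal S$ gives an isomorphism $I^{\mathcal S}_r:\bigoplus_z\hat\delta^f_r(z)\to H^N_r(X;\xi)$.
\item For $\kappa=\mathbb C$, a compatible inner product canonically converts the $\hat\delta^f_r(z)$ into mutually orthogonal closed Hilbert submodules $\hh^f_r(z)$, of von Neumann dimension $\delta^f_r(z)$, whose sum is $H^{L_2}_r(\tilde X)$.
\end{enumerate}
\item If $X$ is homeomorphic to a finite simplicial complex or to a compact Hilbert cube manifold, the generic maps are open and dense in $C_\xi(X,\mathbb S^1)$. For these maps $\delta^f_r$ takes only the values $0$ and $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability]\label{T2}
Let $X$ be any compact ANR.
\begin{enumerate}
\item For all $f,g\in C_\xi(X,\mathbb S^1)$ one has $\underline D(\delta^f_r,\delta^g_r)\le D(f,g)$. In particular the polynomial $P^f_r(z)=\prod_w(z-w)^{\delta^f_r(w)}$ depends continuously on $f$.
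\item Let $g$ be close enough to $f$, and choose a compatible splitting for $g$. For each $z$ in the support of $\delta^f_r$, add up the submodules $\hat\delta^g_r(z')$ with $z'$ near $z$. The sums are the submodules $\hat\delta^f_r(z)$ of a compatible splitting for $f$. For $\kappa=\mathbb C$, the assignment $f\mapsto\hh^f_r$ is continuous at every generic $f$, in both the fine and the natural collision topology.
\end{enumerate}
\end{theorem}

\begin{theorem}[Poincar\'e duality]\label{T3}
Let $M$ be a closed $\kappa$-oriented topological $n$-manifold and $f:M\to\mathbb S^1$ any continuous map.
\begin{enumerate}
\item $\delta^f_r\langle a,b\rangle=\delta^f_{n-r}\langle b,a\rangle$, that is, $\delta^f_r(z)=\delta^f_{n-r}(z|z|^{-2}e^{i\ln|z|})$.
\item Intersection numbers induce perfect pairings $\hat\delta^{\tilde f}_r(a,b)\times\hat\delta^{\tilde f}_{n-r}(b,a)\to\kappa$. Identify the second factors with their duals by bases compatible with $t$. The pairings then give $\Lambda$-isomorphisms $PD_r\langle a,b\rangle:\hat\delta^f_r\langle a,b\rangle\to\hat\delta^f_{n-r}\langle b,a\rangle$. Compatible splittings $\mathcal S$ in degrees $r$ and $n-r$ determine a $\Lambda$-isomorphism $PD^{\mathcal S}_r:H^N_r(M;\xi)\to H^N_{n-r}(M;\xi)$ with
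\[
PD^{\mathcal S}_r\circ I^{\mathcal S}_r=I^{\mathcal S}_{n-r}\circ\textstyle\bigoplus PD_r\langle a,b\rangle .
\]
\item For $\kappa=\mathbb C$, compatible inner products (for instance those of a Riemannian metric or a triangulation) make these choices canonical. They give an isomorphism of Hilbert modules $PD^{L_2}_r:H^{L_2}_r(\tilde M)\to H^{L_2}_{n-r}(\tilde M)$ which maps each $\hh^f_r\langle a,b\rangle$ onto $\hh^f_{n-r}\langle b,a\rangle$.
\end{enumerate}
\end{theorem}

These statements differ from Theorems 1.1--1.3 of \cite{B2} as follows.
\begin{itemize}
\item The stability constant is $1$ instead of $2$. Duality, which \cite{B2} verifies for triangulable manifolds with $\xi\neq0$, is proved without either restriction. The identification with duals in Theorem \ref{T3} item 2 is also made in \cite[\S5]{B2}.
\item We read ``carried by $\{\tilde f\le a\}$'' as ``carried by $\{\tilde f\le a'\}$ for all $a'>a$'', and likewise for superlevel sets. This changes nothing for weakly tame maps. For other maps it is necessary when singular homology is used (Example \ref{E2}).
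\item The submodules $\hh^f_r(z)$ as constructed in \cite{B2} need not be orthogonal (Example \ref{E1}). We add one canonical orthogonalization.
\item Item 2 of Theorem 1.2 in \cite{B2} asserts that $f\mapsto\hh^f_r$ is continuous everywhere. This is false in both topologies, and in the fine topology no other definition of $\hh^f_r$ can make it true (Example \ref{E1}). Our item 2 replaces it.
\item In one respect we fall short. Item 3 of Theorem \ref{T1} is stated in \cite{B2} for every \emph{good} ANR, meaning one on which tame maps are dense. We prove it for the two classes named there, and neither prove nor refute it for other good ANRs. The reduction to Hilbert cube manifolds indicated in \cite{B2} does not settle this case: it perturbs maps on $X\times I^\infty$ rather than on $X$, and the conclusion fails for some compact ANRs (Example \ref{E3}).
\end{itemize}

For tame maps the configuration $\delta^f_r$, its continuity and its duality are due to Burghelea and Haller \cite{BH}. The real valued case is treated in \cite{B1} and is related to extended persistence \cite{CEH2}; see also the book \cite{B3}. The proofs in \cite{B2} use exact sequences of boxes, piecewise linear approximation, the theorems of Edwards and Chapman, and Borel--Moore homology. Here approximation and Chapman's theorem appear only in Theorem \ref{T1} item 3, and the other tools do not appear.

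The closest earlier work is Usher's \cite{U}. Adapted bases are his \emph{doubly-orthogonal bases}. He proves their existence, stability with constant $1$, and duality in an abstract setting of normed spaces over two Novikov fields, and applies this to Morse functions through the Novikov complex. Our arguments use only linear algebra over $\kappa$ and $\Lambda$, applied to the singular homology of $\tilde X$. The existence proof is the classical argument that two flags have a common basis; its periodic version is a form of the Birkhoff--Grothendieck theorem (cf.\ \cite{HM}). Straight line interpolation comes from \cite{CEH} and is also used in \cite{B2}. Comparing nearby functions through the orders they induce is familiar from \cite{CEM}. The orthogonalization is L\"owdin's \cite{Lo}.

\section{Preparatory material}\label{S2}

\noindent{\bf Covers and Novikov homology.}
Homology is singular, with coefficients in $\kappa$. We write $t$ for the generating deck transformation of $\tilde X$, so that $\tilde f(tx)=\tilde f(x)+2\pi$. The Novikov homology $H^N_r(X;\xi)$, abbreviated to $N_r$ or $N$, is the quotient of the $\Lambda$-module $H_r(\tilde X)$ by its torsion submodule $T$. Its rank is $d=\beta^N_r(X;\xi)$.

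The space $C_\xi(X,\mathbb S^1)$ of maps in the class $\xi$ has the metric $D(f,g)=\min\|\tilde f-\tilde g\|_\infty$, the minimum being over all lifts. Nearby maps are always given nearby lifts.

\medskip\noindent{\bf ANRs and tameness.}
We use two standard facts \cite{Bo,Hu}. First, a compact ANR $X$ is dominated by a finite simplicial complex $K$: there are maps $i:X\to K$ and $\rho:K\to X$ with $\rho i\simeq \mathrm{id}$. Second, the inclusion of a closed ANR in an ANR is a cofibration.

The map $f$ is \emph{weakly tame} if its levels are ANRs. A value $a$ of $\tilde f$ is \emph{homologically regular} if it has a neighborhood $U$ with $H_*(\tilde f^{-1}(U),\tilde f^{-1}(s))=0$ for all $s\in U$, and \emph{homologically critical} otherwise.

\medskip\noindent{\bf Configurations.}
Give $\mathbb T$ the metric induced by the maximum norm of $\mathbb R^2$. The distance $\underline D$ between two configurations of $d$ points is the minimum, over all matchings, of the largest distance between matched points. (The Euclidean norm would cost a factor $\sqrt2<2$ in Theorem \ref{T2}.)

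Consider a configuration of Hilbert submodules with support $z_1,\dots,z_m$, and disjoint neighborhoods $U_j\ni z_j$. A nearby configuration is one supported in $\bigcup U_j$ whose submodules over $U_j$ add up to the submodule at $z_j$. Equality is required in the \emph{fine} collision topology. In the \emph{natural} one it suffices that the orthogonal projectors be close in norm.

\medskip\noindent{\bf The von Neumann completion.}
Let $\kappa=\mathbb C$. A basis of $N$ and the substitution $t=e^{i\theta}$ turn elements of $N$ into functions $\mathbb S^1\to\mathbb C^d$. An inner product $\mu$ on $N$ is \emph{compatible} if
\[
\mu(u,v)=\frac1{2\pi}\int_0^{2\pi}v^*Gu\,d\theta
\]
for a bounded measurable matrix function $G$ which is positive definite almost everywhere. The completion of $N$ is the $L^\infty(\mathbb S^1)$-Hilbert module $H^{L_2}_r(\tilde X)=\{u\mid G^{1/2}u\in L^2\}$.

The $\Lambda$-valued inner products of \cite{B2} are the case where the entries of $G$ are Laurent polynomials. For a triangulation or a Riemannian metric, $G(\theta)$ is the Gram matrix of the harmonic representatives of the basis in homology twisted by $e^{i\theta}$. These are a basis for all but finitely many $\theta$, and the completion is the usual $L_2$-homology (cf.\ \cite{Lu}).

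\medskip\noindent{\bf Intersection numbers.}
Let $W$ be a $\kappa$-oriented topological $n$-manifold without boundary, possibly noncompact. The intersection number $x\cdot y\in\kappa$ of $x\in H_r(W)$ and $y\in H_{n-r}(W)$ is bilinear, symmetric up to sign, and invariant under orientation preserving homeomorphisms. It vanishes on classes carried by disjoint sets. For compact $S\subset W$, classical duality is an isomorphism
\[
H_r(W,W\setminus S)\cong\varinjlim_{O\supset S\text{ open}}H^{n-r}(O)
\]
which sends the image of $x$ to the functional $y\mapsto\pm x\cdot y$ \cite[VIII.7, VIII.13]{Do}. Hence:
\begin{quote}
(PD)\quad If $x\cdot y=0$ for all $y$ carried by some open set $O\supset S$, then $x$ is carried by $W\setminus S$.
\end{quote}

\section{The configurations $\delta^f_r$, $\hat\delta^f_r$, $\hh^f_r$}\label{S3}

\subsection{Heights and adapted bases}

Let $\I_a$ and $\I^b$ be the images in $H_r(\tilde X)$ of the homology of $\tilde X_a=\{\tilde f\le a\}$ and of $\tilde X^b=\{\tilde f\ge b\}$. The \emph{heights} of $x\in H_r(\tilde X)$ are
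\[
\ha(x)=\inf\{a\mid x\in\I_a\},\qquad \hb(x)=\sup\{b\mid x\in\I^b\},\qquad p(x)=(\ha(x),\hb(x)).
\]
Cycles have compact support, so $\ha<\infty$ and $\hb>-\infty$. Multiplication by $t$ adds $2\pi$ to both heights, nonzero scalars do not change them, and
\begin{equation}\label{ultra}
\ha(x+y)\le\max(\ha(x),\ha(y)),\qquad \hb(x+y)\ge\min(\hb(x),\hb(y)).
\end{equation}

\begin{proposition}\label{P1}
The module $N$ is free of finite rank, and $T$ lies in every $\I_a$ and every $\I^b$, so the heights are defined on $N$. Given a basis of $N$, there is a constant $C$ such that
\[
\hb(x)-C\le2\pi k\le\ha(x)+C
\]
whenever $t^k$ occurs in a coordinate of $x\in N$.
\end{proposition}

\begin{proof}
Take a domination $i,\rho$ by a finite complex $K$, and pull the cover back to $K$. The maps lift to equivariant maps with $\tilde\rho\tilde i\simeq\mathrm{id}$. So $H_r(\tilde X)$ is finitely generated over the principal ideal domain $\Lambda$. Thus $N$ is free and $\dim_\kappa T<\infty$. Hence $T$ lies in some $\I_a$, and then $T=t^kT\subset\I_{a+2\pi k}$ for all $k$. The same holds for $\I^b$.

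The simplicial cycles $Z_r(\tilde K)$ are a direct summand of $C_r(\tilde K)$, because the quotient embeds in the free module $C_{r-1}(\tilde K)$. So the map $Z_r(\tilde K)\to N=\Lambda^d$ induced by $\tilde\rho$ extends to a $\Lambda$-linear map $\Phi$ on $C_r(\tilde K)$. Put $h=\tilde f\tilde\rho$. By equivariance and compactness, one constant $c$ bounds $|h\tilde i-\tilde f|$, the oscillation of $h$ on each simplex, and $|h-2\pi k|$ on each $r$-simplex $\sigma$ such that $t^k$ occurs in $\Phi(\sigma)$.

If $x\in\I_a$, then $\tilde i_*x$ is represented by a simplicial cycle $\zeta$ on which $h\le a+2c$, and $\Phi(\zeta)$ is the class of $x$ in $N$. So its exponents satisfy $2\pi k\le a+3c$. The other bound is symmetric.
\end{proof}

Write $(a',b')\preceq(a,b)$ if $a'\le a$ and $b'\ge b$, and write $p+2\pi$ for $p+(2\pi,2\pi)$. For $p\in\mathbb R^2$ put
\[
\F(p)=\{x\in N\mid p(x)\preceq p\},\qquad \F'(p)=\operatorname{span}_\kappa\{x\in\F(p)\mid p(x)\ne p\}.
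\]
By Proposition \ref{P1}, $p(x)\in\mathbb R^2$ for $x\ne0$, and $\F(p)$ is finite dimensional.

\begin{definition}
A \emph{compatible splitting} is a choice of complements $V(p)$ to $\F'(p)$ in $\F(p)$ with $tV(p)=V(p+2\pi)$. A $\Lambda$-basis $e_1,\dots,e_d$ of $N$ is \emph{adapted} to $\tilde f$ if every nonzero $x=\sum c_{ik}t^ke_i$, with $c_{ik}\in\kappa$, satisfies
\begin{equation}\label{adapted}
\ha(x)=\max_{c_{ik}\ne0}\ha(t^ke_i),\qquad\hb(x)=\min_{c_{ik}\ne0}\hb(t^ke_i).
\end{equation}
\end{definition}

Compatible splittings exist: choose a complement for one $p$ in each orbit and translate it.

\begin{proposition}\label{P2}
For any compatible splitting, $N=\bigoplus_pV(p)$. Bases of the $V(p)$, taken for one $p$ in each orbit, together form an adapted basis.
\end{proposition}

\begin{proof}
We show by induction on $\dim\F(p(x))$ that a nonzero $x$ lies in $\sum_{q\preceq p(x)}V(q)$. Put $p=p(x)$, so that $x\in V(p)+\F'(p)$. The space $\F'(p)$ is spanned by elements $y$ with $p(y)\prec p$. For these, $\F(p(y))$ lies in $\F(p)$ and misses $x$, so the induction hypothesis applies.

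Next take a nontrivial relation $\sum v_q=0$ with $v_q\in V(q)$. Among the $q$ with $v_q\ne0$ choose $p=(a,b)$ with $a$ largest, and then with $b$ smallest. Write the relation as $v_p+u+w=0$, where $u$ collects the terms with first coordinate less than $a$. Then $w\in\F'(p)$. Also $u=-v_p-w\in\F(p)$ and $\ha(u)<a$, so $u\in\F'(p)$. Thus $v_p\in\F'(p)$, a contradiction.

So the sum is direct. Since $t$ permutes the summands freely, we obtain a $\Lambda$-basis. Nonzero elements of $V(q)$ have heights exactly $q$, and only summands with $q\preceq p(x)$ occur in $x$. Together with \eqref{ultra} this gives \eqref{adapted}.
\end{proof}

\subsection{Definition and properties of the configurations}

Define
\[
\hat\delta^{\tilde f}_r(p)=\F(p)/\F'(p),\qquad
\delta^f_r\langle p\rangle=\dim\hat\delta^{\tilde f}_r(p),\qquad
\hat\delta^f_r\langle p\rangle=\bigoplus_{k\in\mathbb Z}\hat\delta^{\tilde f}_r(p+2\pi k).
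\]
Since $\F'(a,b)=\bigcup_{\epsilon>0}\big(\F(a-\epsilon,b)+\F(a,b+\epsilon)\big)$, this is the limit over shrinking boxes used in \cite{B2}. Two lifts of $f$ differ by an equivariant homeomorphism of $\tilde X$, so $\delta^f_r$ does not depend on the lift. A compatible splitting $\mathcal S$ identifies $\hat\delta^{\tilde f}_r(p)$ with $V(p)$, and so defines the $\Lambda$-linear map $I^{\mathcal S}_r:\bigoplus_z\hat\delta^f_r(z)\to N$.

Let $(e_i)$ be \emph{any} adapted basis. By \eqref{adapted},
\begin{equation}\label{span}
\F(p)=\operatorname{span}\{t^ke_i\mid p(t^ke_i)\preceq p\},\qquad
\F'(p)=\operatorname{span}\{t^ke_i\mid p(t^ke_i)\prec p\}.
\end{equation}
So the $t^ke_i$ with heights exactly $p$ span a compatible splitting, and
\begin{equation}\label{list}
\delta^f_r\ \text{ is the list }\ \langle p(e_1)\rangle,\dots,\langle p(e_d)\rangle .
\end{equation}
The submodules $\F\langle p\rangle=\sum_k\F(p+2\pi k)$ and $\F'\langle p\rangle=\sum_k\F'(p+2\pi k)$ are generated by subsets of the basis, hence are split and free. Distinct points of one orbit are incomparable for $\preceq$. Therefore $\F\langle z\rangle/\F'\langle z\rangle$ has as basis the $e_i$ with $\langle p(e_i)\rangle=z$, and it equals $\hat\delta^f_r(z)$.

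Now let $\kappa=\mathbb C$, with a compatible inner product. Take for $V(p)$ the orthogonal complement of $\F'(p)$ in $\F(p)$. This is a compatible splitting $\mathcal S$, because $t$ is an isometry. Let $\overline\delta_r\langle p\rangle$ be the Hilbert direct sum of the spaces $V(p+2\pi k)$. Orthonormal bases of the $V(p)$ give an adapted basis, and identify $\bigoplus_z\overline\delta_r(z)$ with $L^2(\mathbb S^1,\mathbb C^d)$. If $G$ is the matrix of the inner product in this basis, then
\[
J_r:\bigoplus_z\overline\delta_r(z)\to H^{L_2}_r(\tilde X),\qquad u\mapsto G^{-1/2}u,
\]
is unitary and $L^\infty(\mathbb S^1)$-linear. It is the unitary factor in the polar decomposition of the continuous extension of $I^{\mathcal S}_r$, so it does not depend on the bases. Define
\[
\hh^f_r(z)=J_r(\overline\delta_r(z)).
\]
If the submodules $I^{\mathcal S}_r(\hat\delta^f_r(z))$ are already mutually orthogonal, then $G$ is block diagonal and the $\hh^f_r(z)$ are their closures, as in \cite{B2}.

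\section{Proof of Theorems \ref{T1} and \ref{T2}}

\noindent{\it Proof of Theorem \ref{T1}, items 1 and 2.}
Item 2 and the equality of the supports are contained in Section \ref{S3}.

Suppose $f$ is weakly tame. Preimages under $\tilde f$ of closed intervals are neighborhood retracts, since retractions onto the end levels can be patched with the identity. So they are ANRs, and the inclusions among them are cofibrations. In particular a neighborhood of $\tilde X_a$ deforms into $\tilde X_a$. By properness it contains some $\tilde X_{a+\epsilon}$, so $\I_a=\I_{a+\epsilon}$. The same holds for $\I^b$. Thus $\F(a,b)=(\I_a\cap\I^b)/T$, which is the definition in \cite{B2}.

Let $a$ be homologically regular, with neighborhood $U$, and choose $s<a<s'$ with $[s,s']\subset U$. By excision, the map $H_r(\tilde X_{s'},\tilde X_s)\to H_r(\tilde X,\tilde X_s)$ factors as
\[
H_r(\tilde X_{s'},\tilde X_s)\cong H_r(\tilde f^{-1}[s,s'],\tilde f^{-1}(s))\to H_r(\tilde f^{-1}(U),\tilde f^{-1}(s))\to H_r(\tilde X,\tilde X_s),
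\]
and so it vanishes. Hence $\I_{s'}=\I_s$, and $a$ is not a value of $\ha$. The argument for $\hb$ is symmetric. Item 1 follows from \eqref{list}. \qed

\medskip
We now mark heights with the map they belong to. By \eqref{adapted}, the values of $\ha_f$ and $\hb_f$ on $N\setminus0$ lie in finitely many cosets of $2\pi\mathbb Z$. So there is $\gamma>0$ such that distinct values of $\ha_f$, and distinct values of $\hb_f$, differ by at least $\gamma$.

\begin{proposition}\label{P3}
If $\epsilon=\|\tilde f-\tilde g\|_\infty<\gamma/2$, every basis adapted to $\tilde g$ is adapted to $\tilde f$, and $\underline D(\delta^f_r,\delta^g_r)\le\epsilon$.
\end{proposition}

\begin{proof}
The inclusions between sublevel sets give $|\ha_f-\ha_g|\le\epsilon$ on $N\setminus0$. Since $2\epsilon<\gamma$,
\[
\ha_g(x)\le\ha_g(y)\ \Longrightarrow\ \ha_f(x)\le\ha_f(y)+2\epsilon\ \Longrightarrow\ \ha_f(x)\le\ha_f(y).
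\]
So $\ha_f$ is a nondecreasing function of $\ha_g$. Likewise $|\hb_f-\hb_g|\le\epsilon$, and $\hb_f$ is a nondecreasing function of $\hb_g$. Nondecreasing functions commute with $\max$ and $\min$, so \eqref{adapted} passes from $\tilde g$ to $\tilde f$. By \eqref{list}, matching $p_f(e_i)$ with $p_g(e_i)$ gives the estimate.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}.}
Choose lifts with $\|\tilde f-\tilde g\|_\infty=D(f,g)=E$, and put $\tilde f_s=(1-s)\tilde f+s\tilde g$. For each $s\in[0,1]$, Proposition \ref{P3} gives $\underline D(\delta^{f_s}_r,\delta^{f_{s'}}_r)\le|s-s'|E$ for all $s'$ near $s$. Let $s_0$ be the supremum of the $s$ with $\underline D(\delta^f_r,\delta^{f_s}_r)\le sE$. The local estimate at $s_0$ and the triangle inequality show that $s_0$ has this property, and then that $s_0=1$. This proves item 1.

For item 2 let $\|\tilde f-\tilde g\|_\infty<\gamma/2$. A compatible splitting for $g$ gives a basis $(e_i)$ adapted to $\tilde g$, hence to $\tilde f$. The point $\langle p_f(e_i)\rangle$ is the only point of $\delta^f_r$ at distance less than $\gamma/2$ from $\langle p_g(e_i)\rangle$. So the first assertion follows from \eqref{span}.

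If $f$ is generic, the numbers $\ha_f(t^ke_i)$ are pairwise distinct, hence ordered in the same way as the $\ha_g(t^ke_i)$. The same holds for $\hb$. By \eqref{span}, $f$ and $g$ have the same spaces $\F$ and $\F'$ at corresponding points. So $\hh^f_r$ and $\hh^g_r$ consist of the same submodules, placed at nearby points. \qed

\medskip\noindent{\it Proof of Theorem \ref{T1}, item 3.}
By stability, the maps whose $a_i$ are distinct modulo $2\pi$ form an open set. It suffices to show that this set is dense. Indeed, replacing $\tilde f$ by $-\tilde f$ then gives the same for the $b_i$, and we intersect the two sets.

Let $X$ be a finite complex, subdivided so that $\tilde f$ oscillates by less than $\epsilon$ on each simplex. Give the simplices $\sigma$ of $\tilde X$ pairwise distinct weights $w(\sigma)$ within $\epsilon$ of $\max_\sigma\tilde f$, such that $w(t\sigma)=w(\sigma)+2\pi$ and proper faces have smaller weight. To obtain them, add a small multiple of $\dim\sigma$ to $\max_\sigma\tilde f$ and perturb. Let $\tilde g$ be linear on the barycentric subdivision, with value $w(\sigma)$ at the barycenter of $\sigma$. Then $\|\tilde f-\tilde g\|_\infty<2\epsilon$, and $\{\tilde g\le a\}$ deformation retracts onto the union of the simplices of weight at most $a$. These unions grow one cell at a time, so $\I_a$ gains at most one dimension at a time. Hence the $a_i$ of $g$ are distinct modulo $2\pi$.

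A compact Hilbert cube manifold is homeomorphic to $K\times I^\infty$ for a finite complex $K$ \cite{Ch}. By uniform continuity, the maps which factor through some projection onto $K\times I^m$ are dense. Such a map has the same heights as its factor, so the previous case applies. \qed

\section{Proof of Theorem \ref{T3}}

Give $\tilde M$ the lifted orientation, so that $tx\cdot ty=x\cdot y$. Classes carried by disjoint sets have intersection number zero, so
\begin{equation}\label{disj}
x\cdot y\ne0\ \Longrightarrow\ \hb(y)\le\ha(x)\ \text{ and }\ \hb(x)\le\ha(y).
\end{equation}
Torsion classes have $\ha=-\infty$. Hence the pairing descends to $N_r\times N_{n-r}$.

\begin{proposition}\label{P4}
Let $(e_i)$ be an adapted basis of $N_r$, with $p(e_i)=(a_i,b_i)$. There is an adapted basis $(e_i^*)$ of $N_{n-r}$ with $p(e_i^*)=(b_i,a_i)$, such that the $\kappa$-bases $(t^ke_i)$ and $(t^ke_i^*)$ are dual to each other.
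\end{proposition}

\begin{proof}
Let $\lambda_i(x)\in\kappa$ be the coefficient of $t^0e_i$ in $x\in N_r$. Take any $a<b$ with $a<a_i$ and $b>b_i$. Choose $a<a'<b'<b$ such that still $a'<a_i$ and $b'>b_i$.

Suppose $x$ annihilates $\F_{n-r}(b,a)$. This space contains the classes carried by $O=\{a<\tilde f<b\}$. By (PD) with $S=\{a'\le\tilde f\le b'\}$, we have $x=x'+x''$ with $\ha(x')\le a'$ and $\hb(x'')\ge b'$. Then $\lambda_i(x')=\lambda_i(x'')=0$ by \eqref{adapted}, so $\lambda_i(x)=0$. Since $\F_{n-r}(b,a)$ is finite dimensional, it follows that
\begin{equation}\label{rep}
\lambda_i(x)=x\cdot e_i^*\quad\text{for all $x\in N_r$, for some } e_i^*\in\F_{n-r}(b,a).
\end{equation}

Thus $x\cdot t^ke_i^*$ is the coefficient of $t^ke_i$ in $x$, and no nonzero $x$ annihilates $N_{n-r}$. This holds in every degree, so by symmetry the pairing is nondegenerate on both sides. In particular $e_i^*$ does not depend on $a$ and $b$. In \eqref{rep} let $a\uparrow a_i$ with $b$ large, and then let $b\downarrow b_i$ with $-a$ large. This gives $\hb(e_i^*)\ge a_i$ and $\ha(e_i^*)\le b_i$.

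For a nonzero $y\in N_{n-r}$ put $c_{ik}=t^ke_i\cdot y$. By \eqref{disj},
\[
c_{ik}\ne0\ \Longrightarrow\ \hb(y)\le a_i+2\pi k\ \text{ and }\ b_i+2\pi k\le\ha(y).
\]
So only finitely many $c_{ik}$ are nonzero, and $y=\sum c_{ik}t^ke_i^*$ by nondegeneracy. The reverse inequalities come from \eqref{ultra}, and we obtain
\[
\ha(y)=\max_{c_{ik}\ne0}(b_i+2\pi k),\qquad\hb(y)=\min_{c_{ik}\ne0}(a_i+2\pi k).\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem \ref{T3}.}
Item 1 follows from Proposition \ref{P4} and \eqref{list}.

By \eqref{span}, $\F_r(a,b)$ is spanned by the $t^ke_i$ with $p(t^ke_i)\preceq(a,b)$, and $\F_{n-r}(b,a)$ by the $t^ke_i^*$ with $p(t^ke_i)\succeq(a,b)$. Only the indices with $p(t^ke_i)=(a,b)$ contribute to the pairing of these two spaces. So it induces a perfect pairing of $\hat\delta^{\tilde f}_r(a,b)$ with $\hat\delta^{\tilde f}_{n-r}(b,a)$, invariant under $t$. Summing over an orbit gives $PD_r\langle a,b\rangle$. The maps $I^{\mathcal S}$ are isomorphisms, so the formula in item 2 defines the isomorphism $PD^{\mathcal S}_r$.

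For item 3 take the orthogonal splittings. Complex conjugation on $H_*(\tilde M;\mathbb C)$ preserves heights, so it acts on the spaces $\hat\delta^{\tilde f}_{n-r}(b,a)$. These carry the inner product $\mu$ of $V(b,a)$. In place of bases use the canonical rule
\[
\mu(PD\,x,y)=x\cdot\bar y,\qquad x\in\hat\delta^{\tilde f}_r(a,b),\quad y\in\hat\delta^{\tilde f}_{n-r}(b,a).
\]
These isomorphisms of finite dimensional spaces commute with the isometry $t$. So they extend to isomorphisms of Hilbert modules $\overline\delta_r\langle a,b\rangle\to\overline\delta_{n-r}\langle b,a\rangle$. If $\overline{PD}$ is their sum, then $PD^{L_2}_r=J_{n-r}\,\overline{PD}\,J_r^{-1}$ has the required property. \qed

\section{Examples}

The examples account for the differences listed in the Introduction. They are not used in the proofs.

\begin{example}[Orthogonality and continuity]\label{E1}
Let $\Theta$ be the graph with two vertices joined by three edges $E_1,E_2,E_3$, and let $X=\Theta\vee\mathbb S^1$, joined at a vertex. Take $\kappa=\mathbb C$, $r=1$ and any compatible inner product. For $u,v\in[1,2]^3$ let $f_{u,v}$ be the identity on $\mathbb S^1$, and on $E_j$ the exponential of the function which interpolates $0,u_j,-v_j,0$ linearly.

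Let $c_j$ be the cycle of $\Theta$ which avoids $E_j$, with signs such that $c_1+c_2+c_3=0$. Any two of these form a basis of $N$. In a graph, the heights of a cycle are the maximum and the minimum of $\tilde f$ on its support.

(a) Take $v=(1,2,1)$ and $0<s\le1$. For both $u=(1+s,1,1)$ and $u=(1,1,1+s)$, the points of $\delta^f_1$ are $\langle1+s,-1\rangle$ and $\langle1,-2\rangle$, and $\F'=0$ at each. So the construction of \cite{B2} yields the closures of the modules $\F\langle z\rangle$. At the first point this module is $\Lambda c_2$. At the second it is $\Lambda c_1$ for the first choice of $u$, and $\Lambda c_3$ for the second.

Since $c_2$ cannot be orthogonal to both $c_1$ and $c_3$, orthogonality fails for one of the two maps. As $s\to0$ the two families converge to the same map and the two points stay apart, while the submodules at $\langle1,-2\rangle$ remain $\overline{\Lambda c_1}\ne\overline{\Lambda c_3}$. So continuity fails even in the natural topology.

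(b) Let $f_{ij}$ be the map with $u_i=v_j=2$ and all other entries equal to $1$. Its points are $\langle1,-2\rangle,\langle2,-1\rangle$ if $i\ne j$, and $\langle1,-1\rangle,\langle2,-2\rangle$ if $i=j$. Follow the loop of straight segments
\[
f_{12}\to f_{22}\to f_{21}\to f_{23}\to f_{13}\to f_{12}.
\]
While $u$ moves, the second coordinates of the two points stay $-1$ and $-2$. While $v$ moves, the first coordinates stay $1$ and $2$. So the points never collide. The point $\langle1,-2\rangle$ moves to $\langle2,-2\rangle$ and then to $\langle2,-1\rangle$, where it is found at each later vertex of the loop.

Continuity in the fine topology would keep the submodule attached to the moving point constant. The two points of $\delta^{f_{12}}_1$ would then carry the same submodule, which is impossible. This argument does not depend on how the submodules are defined.
\end{example}

\begin{example}[Maps which are not weakly tame]\label{E2}
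Let $X$ be an annulus, $Y\subset X$ a Warsaw circle going around the hole, and $f=e^{i\,\mathrm{dist}(\cdot,Y)}$. In singular homology $H_1(Y)=0$, but every neighborhood of $Y$ carries the generator of $H_1(X)$. Hence $\I_a=\bigcup_{a'<a}\I_{a'}$ for all $a$. If $\F(a,b)$ were taken to be $(\I_a\cap\I^b)/T$, then $\delta^f_1$ would vanish, although $\beta^N_1=1$.
\end{example}

\begin{example}[Multiplicity one needs a hypothesis on $X$]\label{E3}
Luba\'nski \cite{Lub} constructed a compact ANR $X\subset\mathbb R^3$ which is the common boundary of three regions. The three regions lie in one component of the complement of any proper closed subset of $X$. By Alexander duality, all classes carried by proper closed subsets therefore lie in one subspace of codimension $2$ in $H_2(X)$. So for every continuous $h:X\to\mathbb R$, the map $f=e^{ih}$ has $\delta^f_2\langle\max h,\min h\rangle\ge2$. Extending Theorem \ref{T1} item 3 to all good ANRs would require showing that no such space is good.
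\end{example}

\end{document}
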